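\documentclass[10pt]{iopart}
\begin{document}
\title[Frenet-Serret curvatures of arbitrary order]{Hamiltonian dynamics for Frenet-Serret curvatures of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac-Bergmann analysis is carried to its end for a relativistic particle whose Lagrangian involves any number $n$ of Frenet-Serret curvatures, non-degenerately in some of them and linearly, or not at all, in the others. Leaving aside models with certain scaling symmetries, we find all the constraints obeyed by a generic solution, and a closed formula for the number of degrees of freedom in any spacetime dimension $N+1$. For a non-linear function of the $n$-th curvature this number is $(n+1)N-\lfloor n^2/2\rfloor$. This corrects the value given for $n=2$ by Capovilla, Guven and Rojas, and the analysis proves their conjecture on the primary constraints for all $n$. The massive models linear in the curvatures are classified. An exceptional family appears whenever $n$ is a multiple of three, and just one model has a gauge invariance other than reparametrizations.
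\end{abstract}

\section{Introduction}

Any function $L(\kappa_1,\dots,\kappa_n)$ of the Frenet-Serret [F-S] curvatures of a worldline defines a Poincar\'e and reparametrization invariant action for a particle. The first things one would like to know about such a model are the number $d$ of its degrees of freedom, and whether it has further gauge invariances. Neither can be read off from the order of the action.

The models of lowest order go back to Pisarski \cite{Pis} and to Plyushchay \cite{Ply,KP}. Ramos and Roca studied the extended gauge invariance of a Lagrangian proportional to a single curvature \cite{RR}. The most general results are those of Nersessian \cite{N1}, who gave a moving frame Hamiltonian formulation for every $n$. He showed that, in a spacetime of dimension $N+1$, $d$ cannot exceed
\begin{equation}
d_0=(n+1)N-\frac{n(n-1)}{2}\,,
\label{eq:d0}
\end{equation}
with equality when the Hessian of $L$ in all $n$ curvatures is invertible. Among the degenerate models, he completed the analysis for $L=c\,\kappa_n$ and for linear Lagrangians with $n\le2$. He later examined the scale invariant linear models \cite{N2}, and found that $c_0+c_3\kappa_3$ has an extra gauge invariance in four dimensions \cite{N3}. Capovilla, Guven and Rojas \cite{CGR}, following the Lagrangian study \cite{ACG}, treated non-linear functions $L(\kappa_1)$ and $L(\kappa_2)$, for which they reported $d=2N$ and $d=3N-1$. They conjectured that for $\kappa_n$ there are $n$ primary constraints, only one of which is first class. Recent work has dealt with invariant forms of the Euler-Lagrange equations \cite{KSS} and with null curves \cite{ALN}. We know of no count for $L(\kappa_n)$, or for the general massive linear model, when $n\ge3$.

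We consider timelike worldlines and Lagrangians of the form
\begin{equation}
L=F(\kappa_i\,;\,i\in I)+\sum_{j\in J}c_j\,\kappa_j\,,
\label{eq:L}
\end{equation}
where $I$ and $J$ form any partition of $\{1,\dots,n\}$, $1\le n\le N$, and $F$ has an invertible Hessian. The constants $c_j$ with $j<n$ may vanish. If $I$ is empty, $F$ is a constant $c_0\neq0$. Every rank of the Hessian of $L$ thus occurs. A further mild assumption is spelled out in Sect. 2.

Call a maximal run of consecutive integers in $J$ a {\it gap}. The gap that contains $n$, if there is one, is the {\it top} gap, and the others are {\it inner} gaps. We show that, for generic solutions, the Hamiltonian is the only first class constraint in the moving frame formulation, and that
\begin{equation}
d=d_0-\sum_{\rm inner\ gaps}\left\lceil\frac{g}{2}\right\rceil-g_{\rm top}-\nu\,.
\label{eq:main}
\end{equation}
Here $g$ is the length of a gap, $g_{\rm top}=0$ if there is no top gap, and $\nu=0$ except for the {\it resonant} models
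\begin{equation}
L=c_0+c_1\kappa_1+c_3\kappa_3+c_6\kappa_6+\dots+c_n\kappa_n\,,\qquad n=3,6,9,\dots\,,
\label{eq:res}
\end{equation}
for which $\nu=1$. The one exception is the resonant case with $n=N=3$. It has no solutions with non-vanishing curvatures unless $c_1=0$, when it is the model of Ref. \cite{N3}. That model is therefore the only one in the class whose generic solutions have an extra gauge freedom.

The plan is the following. Sect. 2 fixes the notation and the assumptions, and Sect. 3 sets up the phase space. In Sect. 4 we find the secondary constraints and reduce the problem to the invertibility of one matrix. In Sect. 5 we prove that this matrix is invertible for all the non-linear models. Sect. 6 specializes to $L(\kappa_n)$ and makes the comparison with Ref. \cite{CGR}. The linear models are classified in Sect. 7. Some remarks on what is left open are collected in Sect. 8.

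\section{Worldline geometry}

Let $X(\xi)$ be a timelike worldline in Minkowski spacetime, with signature $(-,+,\dots,+)$ and with $\kappa_1,\dots,\kappa_n>0$. A dot is a derivative with respect to $\xi$, and a prime a derivative with respect to proper time. We put
\begin{equation}
k_0=\sqrt{-\dot X\cdot\dot X}\,,\qquad k_a=k_0\,\kappa_a\,,\qquad \kappa_0=1\,.
\end{equation}
It is useful to treat the position as a member of the F-S frame. We write $e_0=X$, $e_1=X'$ and $e_{a+1}=(-1)^{a-1}\eta_a$ for $a\geq1$, where the $\eta_a$ are the normals of Ref. \cite{CGR}. The F-S equations are then
\begin{equation}
\dot e_a=k_a\,e_{a+1}-\epsilon_{a-1}k_{a-1}\,e_{a-1}\,,\qquad a=0,\dots,n\,,
\label{eq:fs}
\end{equation}
with $\epsilon_0=0$, $\epsilon_1=-1$ and $\epsilon_a=1$ for $a\ge2$. Quantities with a negative index vanish, and there is no summation convention.

The action is $\int d\xi\,{\cal L}$, where the density ${\cal L}=k_0L$ is a function of $k=(k_0,\dots,k_n)$. We take $F$ to be smooth, and work on an open set on which its Hessian is invertible and $L_n=\partial L/\partial\kappa_n\neq0$. If an inner gap consists of a single index $j$, we also assume that
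\begin{equation}
k_{j-1}\frac{\partial{\cal L}}{\partial k_{j-1}}+k_{j+1}\frac{\partial{\cal L}}{\partial k_{j+1}}\neq0\,.
\label{eq:hyp}
\end{equation}
This excludes a density that is unchanged when $k_{j-1}$ and $k_{j+1}$ are rescaled together, just as $c_0\neq0$ excludes one that is unchanged when $k_0$ is rescaled.

Note that (\ref{eq:hyp}) holds on a dense open set whenever the Hessian of $F$ is definite. Suppose that its left hand side vanished on an open set. Applying the same differential operator again, we would find that the Hessian form of ${\cal L}$ vanishes on the vector whose only components are $k_{j-1}$ and $k_{j+1}$. In the variables $k_0,k_i$ this form is semidefinite, and vanishes only along $(k_0,k_i)$ itself. Hence $j=1$ and $I=\{2\}$. But then the left hand side is $k_0F$, which does not vanish on an open set.

\section{Hamiltonian formulation}

We impose the F-S equations with multipliers, in the manner of Griffiths \cite{Gri} and Nersessian \cite{N1}. The content of this section is essentially that of Refs. \cite{N1,N2}. We derive it in the form, and with the signs, that we will need.

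Let $Q$ be the manifold of points $e_0$ with orthonormal vectors $e_1,\dots,e_n$, the first of them timelike. Its dimension is $d_0+1$. With $e_{n+1}$ a further unit vector, orthogonal to $e_1,\dots,e_n$, consider
\begin{equation}
{\cal S}=\int d\xi\,\Big[\sum_{a=0}^n p_a\cdot(\dot e_a-k_ae_{a+1}+\epsilon_{a-1}k_{a-1}e_{a-1})+{\cal L}(k)\Big]\,.
\label{eq:first}
\end{equation}
A shift $p_a\to p_a+\sum_b s_{ab}e_b$, with $s_{ab}$ symmetric and $1\le a,b\le n$, has no effect, so the $p_a$ represent a covector on $Q$. Its independent components are the projections
\begin{equation}
S_{ab}=p_a\cdot e_b-\epsilon_a\,p_b\cdot e_a\,,\qquad 0\le a<b\le n+1\,,
\end{equation}
where $p_{n+1}=0$, and the parts $Z_a$ of the $p_a$ orthogonal to $e_1,\dots,e_{n+1}$. The $Z_a$ vanish if $N=n$. We set $S_{aa}=0$, and give names to the first four diagonals,
\begin{equation}
A_a=S_{a,a+1}\,,\quad B_a=S_{a,a+2}\,,\quad C_a=S_{a,a+3}\,,\quad D_a=S_{a,a+4}\,.
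\end{equation}

The integrand of (\ref{eq:first}) is $\sum p_a\cdot\dot e_a-\sum k_aA_a+{\cal L}$. Variation of $k_a$ and of $e_{n+1}$ gives
\begin{equation}
A_a=\frac{\partial{\cal L}}{\partial k_a}\,,\qquad Z_n=0\,.
\label{eq:leg}
\end{equation}
Thus the part of $p_n$ orthogonal to $e_1,\dots,e_n$ is $A_ne_{n+1}$. As $A_n=L_n$ is non-zero and of known sign, this defines $e_{n+1}$ and $A_n$ as functions on the phase space $T^*Q$. The remaining equations are $\dot f=\delta_kf$ for every phase space function $f$, where
\begin{equation}
\delta_vf=\sum_{a=0}^nv_a\,\{f,A_a\}\,.
\end{equation}

For $a<n$, $A_a$ generates $\delta e_a=e_{a+1}$, $\delta e_{a+1}=-\epsilon_ae_a$, $\delta p_a=\epsilon_ap_{a+1}$ and $\delta p_{a+1}=-p_a$. It moves $e_{n+1}$ only if $a=n-1$, by $-Z_{n-1}/A_n$. For $A_n$, use the shift to arrange that $p_n\cdot e_b=0$, $1\le b\le n$, at the point considered. Then $\delta e_n=e_{n+1}$, $\delta e_{n+1}=-\epsilon_ne_n$, and the $p_a$ do not change. Adding these contributions, we have
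\begin{eqnarray}
\fl \delta_vS_{ab}=v_bS_{a,b+1}-v_{a-1}S_{a-1,b}+\epsilon_av_aS_{a+1,b}-\epsilon_{b-1}v_{b-1}S_{a,b-1}\,,
\label{eq:dS}\\
\fl (\delta_vZ_a)^\perp=-v_{a-1}Z_{a-1}+\epsilon_av_aZ_{a+1}+v_{n-1}S_{a,n+1}Z_{n-1}/A_n\qquad(a<n)\,.
\label{eq:dZ}
\end{eqnarray}
Here $\perp$ denotes the part orthogonal to $e_1,\dots,e_{n+1}$, and for $b=n+1$ the first term of (\ref{eq:dS}) is to be read as
\begin{equation}
v_{n+1}S_{a,n+2}\ \to\ -v_{n-1}\,Z_a\cdot Z_{n-1}/A_n\,.
\label{eq:rule}
\end{equation}

This system is equivalent to the original one. Given any worldline, (\ref{eq:leg}) fixes the $A_a$. The equation for $\dot e_{n+1}$ fixes $Z_{n-1}$, and those for $\dot Z_a$ and $\dot S_{ab}$, $a\ge1$, fix $Z_{a-1}$ and $S_{a-1,b}$ in descending order. For these unique momenta, ${\cal S}$ is stationary in every variable but $X$. The variation of the original action is therefore $-\int d\xi\,\dot p_0\cdot\delta X$, and the last Hamilton equation, $\dot p_0=0$, is its Euler-Lagrange equation.

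For the Lagrangian (\ref{eq:L}), let $V=\sum_{i\in I}\kappa_i\,\partial F/\partial\kappa_i-F$, regarded locally as a function of the $A_i$, $i\in I$. Then (\ref{eq:leg}) gives $\kappa_i=\partial V/\partial A_i$, together with the primary constraints
\begin{equation}
\phi_0=A_0+V=0\,,\qquad \phi_j=A_j-c_j=0\quad(j\in J)\,.
\end{equation}
The combination $\phi_v=v_0\phi_0+\sum_{j}v_j\phi_j$ generates $\delta_v$, with $v_i=v_0\kappa_i$ for $i\in I$. The total Hamiltonian is ${\cal H}=\phi_k$, and its multipliers $k_0,k_j$ must be positive.

Finally, let us say what we mean by generic. At each step of the Dirac-Bergmann algorithm we consider the pairs, made of a phase space point and positive multipliers, that satisfy the conditions found so far. We discard a closed nowhere dense subset of these pairs, on which some coefficient or determinant vanishes. The generic solutions are those through the pairs that are left at the end. All our statements are local.

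\section{Secondary constraints}

To keep the formulae short we write $v_a=k_ax_a$, so that time evolution corresponds to $x_a=1$, and we define
\begin{eqnarray}
w_a=k_ak_{a+1}B_a\,,\qquad t_a=k_ak_{a+1}k_{a+2}C_a\,,\nonumber\\
\alpha_a=\epsilon_{a+1}A_ak_ak_{a+1}^2\,,\qquad \beta_a=\epsilon_aA_{a+1}k_a^2k_{a+1}\,.
\end{eqnarray}
The rule (\ref{eq:rule}) is taken into account by setting
\begin{equation}
w_n=0\,,\qquad t_{n-1}=-k_{n-1}^2k_nZ_{n-1}^2/A_n\,,\qquad x_{n+1}=x_{n-1}\,.
\end{equation}
On the first two diagonals, Eq. (\ref{eq:dS}) becomes
\begin{eqnarray}
k_a\,\delta_vA_a=w_ax_{a+1}-w_{a-1}x_{a-1}\,,
\label{eq:dA}\\
k_ak_{a+1}\,\delta_vB_a=t_ax_{a+2}-t_{a-1}x_{a-1}+\beta_ax_a-\alpha_ax_{a+1}\,.
\label{eq:dB}
\end{eqnarray}

Conservation of $\phi_j$ requires $w_j=w_{j-1}$, that is,
\begin{equation}
k_{j+1}B_j=k_{j-1}B_{j-1}\,,\qquad j\in J\,,
\label{eq:chain}
\end{equation}
with the left hand side absent for $j=n$. Conservation of $\phi_0$ then follows from the antisymmetry of the bracket, since $k_0\neq0$. We examine (\ref{eq:chain}) gap by gap.

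Take an inner gap $\{l+1,\dots,h-1\}$, of length $g=h-l-1$. The quantities $w_l,\dots,w_{h-1}$ share a common value $w$, which is otherwise free. Generically $w\neq0$. The ratios $k_l/k_0$ and $k_h/k_0$ are known phase space functions, and (\ref{eq:chain}) links multipliers whose indices differ by two. If $g$ is even, the sequences that start at $l$ and at $h$ fill the gap between them. All its multipliers are then fixed, and no constraint arises. If $g$ is odd, the sequence that starts at $l$ arrives at $h$, and we obtain one secondary constraint,
\begin{equation}
\psi=\ln\frac{\kappa_l}{\kappa_h}+\sum_{a=l}^{h-1}(-1)^{a-l}\ln|B_a|=0\,.
\label{eq:psi}
\end{equation}
The scale of the other sequence stays free. It corresponds to the direction
\begin{equation}
x_{l+1}=x_{l+3}=\dots=x_{h-1}=1\,,\qquad x_a=0\quad\mbox{for all other }a\le n\,.
\label{eq:null}
\end{equation}

Take now the top gap $\{m+1,\dots,n\}$. Since $w_n=0$, we obtain the $g_{\rm top}=n-m$ secondary constraints
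\begin{equation}
B_m=\dots=B_{n-1}=0\,,
\label{eq:Btop}
\end{equation}
and $x_{m+1},\dots,x_n$ stay free.

Altogether there are $s$ secondary constraints, where $s$ is $g_{\rm top}$ plus the number of odd inner gaps. There are also $s$ free directions $u$, all with $u_0=0$. Together with $k$, they span the vectors $v$ for which $\phi_v$ commutes with every primary constraint.

Let us turn to the conservation of the secondary constraints. From (\ref{eq:dB}),
\begin{equation}
\fl w\,\delta_v\psi=w\,\delta_v\ln\frac{\kappa_l}{\kappa_h}+\sum_{a=l}^{h-1}(-1)^{a-l}\left(t_ax_{a+2}-t_{a-1}x_{a-1}+\beta_ax_a-\alpha_ax_{a+1}\right).
\label{eq:dpsi}
\end{equation}
By (\ref{eq:dA}), the first term depends only on the $x_a$, the $w_a$, $k_0$ and the $\kappa_i$ with $i\in I$. For the top gap, conservation means
\begin{equation}
t_{a-1}=t_a+\beta_a-\alpha_a\,,\qquad a=m,\dots,n-1\,.
\label{eq:t}
\end{equation}
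If $m\ge1$, these equations determine $t_{m-1},\dots,t_{n-2}$. If $m=0$, they determine $t_0,\dots,t_{n-2}$, and the last of them, $\alpha_0=t_0$, determines $k_0=-t_0/(c_0k_1^2)$. For each odd inner gap, $t_l$ enters $w\,\delta_k\psi$ with coefficient $2$, and enters none of the other conditions. We may thus solve for it. All the remaining variables are free. In particular, $t_{n-1}$ ranges over a half-line if $N>n$, and it vanishes if $N=n$.

Let $M$ be the $s\times s$ matrix of the variations of the secondary constraints along the free directions $u$, with rows normalized as in (\ref{eq:dB}) and (\ref{eq:dpsi}). Suppose that $M$ is invertible at one of the pairs just described. At nearby points of the surface defined by the primary and secondary constraints, the multipliers are then fixed up to a common factor, and the algorithm stops.

Moreover, let $f$ be a linear combination of the constraints that commutes with all of them at such a point. Its brackets with the $\phi_u$ show that it contains no secondary constraint, so $f=\phi_v$. Its brackets with the primary constraints show that $v$ is a multiple of $k$ plus a free direction, and those with the secondary constraints show that this free direction vanishes. Hence $f$ is a multiple of ${\cal H}$. Since $d{\cal H}\neq0$, the constraints are independent. One is first class, the other $|J|+s$ are second class, and
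\begin{equation}
d=d_0-\frac12\,(|J|+s)\,.
\label{eq:count}
\end{equation}
This is Eq. (\ref{eq:main}) with $\nu=0$.

In optimal control, the matrix of primary brackets and $M$ are known as the Goh and generalized Legendre-Clebsch matrices \cite{Goh}, and a similar dependence on parity occurs for the singular curves of a generic distribution \cite{CJT}. The F-S system is far from generic in that sense, and $M$ can be identically singular. Our main task is to decide when it is.

\section{Non-linear models}

We start with the block of $M$ that belongs to the top gap. Put $y_a=x_{a+1}-x_a$. Using (\ref{eq:t}), Eq. (\ref{eq:dB}) reads
\begin{equation}
k_ak_{a+1}\,\delta_vB_a=t_{a-1}\,y_{a-1}+(t_a-\alpha_a)\,y_a+t_a\,y_{a+1}\,.
\label{eq:tri}
\end{equation}
Along the free directions of the top gap, $y_m,\dots,y_{n-1}$ are arbitrary, $y_{m-1}=0$ and $y_n=-y_{n-1}$. In these variables the block is symmetric and tridiagonal.

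Its determinant is a polynomial in $t_{n-1}$. To show that it is not identically zero, both for $N=n$ and for $N>n$, it is enough to do so at $t_{n-1}=0$. Then
\begin{equation}
t_a=\sum_{b=a+1}^{n-1}(\beta_b-\alpha_b)\,.
\label{eq:tsum}
\end{equation}
For $m\le a\le n-2$ this is a polynomial in $k_{a+1},\dots,k_n$. It is not zero, because it contains the monomial $\beta_{n-1}=\pm c_nk_{n-1}^2k_n$. Let $T_q$ be the minor formed by the rows and columns $q,\dots,n-1$. We have
\begin{equation}
T_q=(t_q-\alpha_q)\,T_{q+1}-t_q^2\,T_{q+2}\,,\qquad T_n=1\,,\quad T_{n+1}=0\,.
\label{eq:rec}
\end{equation}
Two facts follow.

(a) No two consecutive minors vanish identically. Otherwise (\ref{eq:rec}) would force all the later ones to vanish, including $T_n$.

(b) The minor $T_q$ is affine in the product $A_qk_q$, which enters only through $\alpha_q$. Its two coefficients are polynomials in $k_{q+1},\dots,k_n$, and they are not both zero. Indeed, if $T_{q+1}\equiv0$ then $q\le n-2$, and $T_q=-t_q^2T_{q+2}\not\equiv0$ by (a).

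Suppose now that $I$ is not empty. If there is a top gap, then $m\in I$, and $A_mk_m=k_0\kappa_m\,\partial F/\partial\kappa_m$ is not constant on any open set. By (b), the top block is generically invertible.

The odd inner gaps are coupled in $M$ to each other and to the top gap. We do not need to evaluate these couplings, because each such gap has a free variable that occurs in its own diagonal entry and nowhere else. As independent variables we use the $k_a$ and those $w_a$ and $t_a$ that are free. Note first that the variable $t_l$, for which we have solved, does not occur in $M$. In (\ref{eq:dB}) it multiplies $x_l$ or $x_{l+2}$, and both vanish along every free direction.

If $g\ge3$, consider $t_{l+1}$. It appears only in the row of its own gap, where by (\ref{eq:dpsi}) it multiplies $-(x_{l+1}+x_{l+3})$. It therefore occurs only in the diagonal entry, as the term $-2t_{l+1}$.

If $g=1$, consider $k_j$, where $j=l+1$. It appears only in $\alpha_l,\beta_l,\alpha_j,\beta_j$, and thus only in the row of its own gap. Since $x_l=x_h=0$ along every free direction, it occurs only in the diagonal entry, as the term
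\begin{equation}
-\alpha_l-\beta_j=-\epsilon_j\,k_j^2\,(k_{j-1}A_{j-1}+k_{j+1}A_{j+1})\,.
\end{equation}
The coefficient of $k_j^2$ is non-zero by (\ref{eq:hyp}).

Regard $\det M$ as a polynomial in these variables $t_{l+1}$ and $k_j^2$, one for each odd inner gap. The coefficient of their product is a non-zero multiple of the determinant of the top block, taken to be $1$ if there is no top gap. Hence $\det M$ vanishes only on a nowhere dense set. We conclude that every non-linear model has generic solutions, and that Eq. (\ref{eq:main}) holds for them.

\section{The $n$-th curvature}

Let $L=L(\kappa_n)$, with $L_n$ and $L_{nn}=d^2L/d\kappa_n^2$ non-zero. For $n\ge2$ there is a single inner gap, of length $n-1$. Therefore
\begin{equation}
d=d_0-\left\lfloor\frac n2\right\rfloor=(n+1)N-\left\lfloor\frac{n^2}{2}\right\rfloor\,.
\label{eq:dn}
\end{equation}
The first values are $2N$, $3N-2$, $4N-4$ and $5N-8$. In proper time, Eq. (\ref{eq:dA}) with $a=n$ gives $w=-\kappa_nL_{nn}\kappa_n'$. For odd $n$ there are no secondary constraints, and every solution is generic wherever $\kappa_n'\neq0$. For even $n$ there is the single secondary constraint (\ref{eq:psi}), and $M$ has just one entry.

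The conjecture of Ref. \cite{CGR} refers to the Ostrogradsky phase space, with configuration variables $X,\dot X,\dots,X^{(n)}$. By (\ref{eq:fs}), the part of $X^{(n+1)}$ orthogonal to $e_1,\dots,e_n$ is $k_0k_1\cdots k_n\,e_{n+1}$. The highest momentum is thus
\begin{equation}
P_n=\frac{\partial{\cal L}}{\partial X^{(n+1)}}=\frac{L_n}{k_0k_1\cdots k_{n-1}}\;e_{n+1}\,.
\end{equation}
It lies along $\eta_n$, as anticipated there. The denominator, however, is the length of only that part of $X^{(n)}$ which is orthogonal to the lower derivatives, and for $n\ge3$ this differs from the proposed one. The kernel of the Hessian of ${\cal L}$ in $X^{(n+1)}$ is spanned by $e_1,\dots,e_n$, so there are exactly $n$ primary constraints, $P_n\cdot e_a=0$.

To classify them, note that $X^{(r)}\cdot e_{a+1}$ contains the derivative $k_a^{(r-1-a)}$ linearly, with coefficient $\pm k_0\cdots k_{a-1}$, and otherwise only $k_b^{(i)}$ with $b+i<r-1$. The Ostrogradsky configuration variables can therefore be traded for a point of $Q$ and the $k_a^{(i)}$ with $a+i\le n-1$. After this point transformation, the Ostrogradsky first order action is (\ref{eq:first}) plus the terms $\pi_{ai}\,(dk_a^{(i)}/d\xi-k_a^{(i+1)})$. The primary constraints are $\pi_{a,n-1-a}=0$, and their multipliers are the $k_a^{(n-a)}$, $a=0,\dots,n-1$. Varying the $k_a^{(i+1)}$ in descending order sets all the $\pi_{ai}$ to zero, and we are back to the system of Sect. 3. On generic solutions each $k_a/k_0$ is a function on the final constraint surface, so of the $n$ multipliers only $k_0^{(n)}$ stays arbitrary. Thus one combination of the primary constraints is first class and $n-1$ are second class, as conjectured.

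For $n=2$, Eq. (\ref{eq:dn}) gives one degree of freedom fewer than Ref. \cite{CGR}. In that paper the conservation of the last constraint, ${\cal C}_6$, is read as an equation for a multiplier $\lambda_2$. But $\lambda_2$ had already been identified with $k_0^2\kappa_1^2$, a function of the canonical variables, so the equation restricts the initial data.

The example $L=\kappa_2^2/2$ with $N=2$ provides a check that does not rely on our formalism. In terms of $\rho=\kappa_2'/\kappa_1$ and $\sigma=\rho'-\kappa_1\kappa_2$, the two equations of motion written in Ref. \cite{CGR} are
\begin{equation}
4\kappa_2\sigma+\kappa_1(2\rho^2+\kappa_2^2)=0\,,\qquad \sigma'=\kappa_2^2\,\rho\,.
\end{equation}
The first one fixes $\kappa_1$, and leaves a first order system for $\kappa_2,\rho,\sigma$. Adding six Poincar\'e parameters and removing the origin of proper time, we find a family of worldlines with $3+6-1=8$ parameters. Hence $d=4=3N-2$.

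\section{Linear models}

It remains to consider $L=c_0+c_1\kappa_1+\dots+c_n\kappa_n$, with $c_0c_n\neq0$. There is only the top gap, with $m=0$, and all the $B_a$ vanish.

The free variables are now restricted to the open set on which $k_0=-t_0/(c_0k_1^2)$ is positive. For some signs of the coefficients this set is empty, and then there are no solutions. This never happens if $N>n\ge3$. In that case we only need positive $k_a$ for which $t_{n-1}=\sum_{a=0}^{n-1}(\alpha_a-\beta_a)$ has the sign of $-c_n$. The coefficient of $k_{n-1}^2$ in this sum is $c_{n-2}k_{n-2}-c_nk_n$, so it suffices to take first $k_n$ and then $k_{n-1}$ large. In what follows we assume that solutions exist.

For $n=1$ we have $M=-\alpha_0\neq0$. For $n\ge2$ the first diagonal entry in (\ref{eq:tri}) vanishes, because $t_0=\alpha_0$. Therefore $\det M$ is $-\alpha_0^2$ times the minor formed by the rows and columns $2,\dots,n-1$, and $M$ is generically invertible if $T_2\not\equiv0$.

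Let $2\le q\le n$. If $c_q\neq0$, then $T_q\not\equiv0$, by (b) or because $q=n$. If $c_q=0$ and $q=n-1$, then $T_q\equiv0$. If $c_q=0$ and $q\le n-2$, we apply (\ref{eq:rec}) twice and use (\ref{eq:t}), to find
\begin{equation}
T_q=-t_q\left(\beta_{q+1}T_{q+2}+t_{q+1}^2T_{q+3}\right)\,.
\end{equation}
Within the brackets, $k_{q+1}$ occurs only in $\beta_{q+1}=c_{q+2}k_{q+1}^2k_{q+2}$. If $c_{q+2}\neq0$, it follows from (a) that $T_q\not\equiv0$. If $c_{q+2}=0$, then $q+3\le n$, and $T_q\equiv0$ precisely when $T_{q+3}\equiv0$.

Starting from $q=2$ and advancing in steps of three, we see that $T_2\equiv0$ only if $n$ is a multiple of three and $c_2=c_4=c_5=c_7=\dots=c_{n-1}=0$. These are the resonant models (\ref{eq:res}). All the other linear models have $d=d_0-n$. For $n=1,2$ this gives $2N-1$ and $3N-3$, in agreement with Ref. \cite{N1}.

For the resonant models the algorithm goes on. By (\ref{eq:tsum}), $C_0,\dots,C_{n-2}$ are generically non-zero. The equations $\delta_vB_a=0$ with $a\ge1$ are
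\begin{eqnarray}
v_{3j+3}C_{3j+1}=v_{3j}C_{3j}+\delta_{j0}\,c_1v_2\,,
\label{eq:r1}\\
v_{3j+1}C_{3j+1}=v_{3j+4}C_{3j+2}+c_{3j+3}\,v_{3j+2}\,,
\label{eq:r2}\\
v_{3j+2}C_{3j+2}=v_{3j+5}C_{3j+3}-c_{3j+3}\,v_{3j+4}\,,
\label{eq:r3}
\end{eqnarray}
for $a=3j+1$, $3j+2$ and $3j+3$ respectively, with the rule (\ref{eq:rule}) understood for $a=n-1$. Eqs. (\ref{eq:r2}) and (\ref{eq:r3}) determine from $v_{n-1}$, in descending order, all the $v_a$ whose index is not a multiple of three. Eq. (\ref{eq:r1}) determines the others from $v_0$. These $n-1$ equations are thus independent. Their solutions are spanned by $k$ and by a vector $u$ whose only non-zero components are $u_0=1,u_3,\dots,u_n$.

The ratios $r_j=k_{3j+1}C_{3j+1}/k_{3j+2}$ are phase space functions, given by the continued fraction
\begin{equation}
\fl r_j=c_{3j+3}+\frac{C_{3j+2}^2}{C_{3j+3}C_{3j+4}/r_{j+1}-c_{3j+3}}\,,\qquad r_{n/3-1}=c_n-\frac{Z_{n-1}^2}{c_n}\,.
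\label{eq:cf}
\end{equation}
The denominator equals $k_{3j+2}C_{3j+2}/k_{3j+4}$, so it does not vanish. The one equation we have not used is $\delta_vB_0=v_2C_0+c_0v_1=0$. It can be written as $v_2\chi_1/C_1=0$, and yields the tertiary constraint
\begin{equation}
\chi_1=C_0C_1+c_0\,r_0=0\,.
\end{equation}

When the $B_a$ vanish, Eqs. (\ref{eq:dS}) and (\ref{eq:dZ}) give
\begin{equation}
\fl \delta_vC_a=v_{a+3}D_a-v_{a-1}D_{a-1}\,,\qquad \delta_vZ_{n-1}^2=-2v_{n-2}\,Z_{n-2}\cdot Z_{n-1}\,.
\label{eq:dC}
\end{equation}
With (\ref{eq:r1}), this shows that $\delta_u$ annihilates $C_{3j}C_{3j+1}$, $C_{3j+2}$ and $Z_{n-1}^2$. These are all the arguments of $\chi_1$, so $\delta_u\chi_1=0$. The conservation of $\chi_1$ therefore cannot fix a multiplier. For $v$ in the span of $k$ and $u$ we have $\delta_v\chi_1=v_2\chi_2$, with $\chi_2$ a phase space function, and we must impose $\chi_2=0$. The algorithm stops at the next step if $\delta_u\chi_2\neq0$ generically among the pairs that satisfy $\chi_2=\delta_k\chi_2=0$. There are three cases.

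Suppose that $n\ge6$. From (\ref{eq:cf}), $\partial r_0/\partial C_2=2k_4/k_2$ and $\partial r_0/\partial C_3=-k_4k_5/k_2^2$. Using (\ref{eq:r1}), (\ref{eq:dC}) and $c_0k_1=-k_2C_0$, we obtain
\begin{equation}
\chi_2=c_1D_0+3C_0\frac{k_4}{k_2}\,D_1+3c_0\frac{k_4k_5}{k_2^2}\,D_2+\cdots\,.
\end{equation}
The omitted terms are linear in $Z_{n-2}\cdot Z_{n-1}$ and the $D_a$ with $a\ge3$. All the coefficients are functions of the $C_a$ and $Z_{n-1}^2$. The variables $S_{05}$ and $S_{16}$, which are still free, enter the variation of $\chi_2$ only through $D_0$, $D_1$ and $D_2$. By (\ref{eq:dS}), the coefficient of $S_{16}$ in $\delta_k\chi_2$ is $6C_0k_4k_5/k_2$. On the other hand, $\delta_u\chi_2$ does not contain $S_{16}$, and contains $S_{05}$ with coefficient $-3C_0k_4/k_2$. We may thus solve $\chi_2=0$ for $D_1$ and $\delta_k\chi_2=0$ for $S_{16}$. Then $\delta_u\chi_2$ vanishes for only one value of $S_{05}$.

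Suppose that $n=3$ and $N\ge4$. The same equations, with (\ref{eq:rule}), give
\begin{equation}
\chi_2=c_1D_0-3C_0\,Z_1\cdot Z_2/c_3\,.
\label{eq:chi3}
\end{equation}
Where this vanishes,
\begin{eqnarray}
\delta_v\chi_2&=&(3v_0C_0-c_1v_2)\,\frac{Z_0\cdot Z_2}{c_3}-c_1v_3\,\frac{C_0^2+D_0^2}{C_0}\nonumber\\
&&+\frac{3C_0}{c_3}\left[v_1(Z_1^2+Z_2^2)-\frac{v_2C_1Z_2^2}{c_3}\right].
\end{eqnarray}
Generically $Z_2\neq0$ and $3k_0C_0\neq c_1k_2$. We can then solve $\chi_2=0$ for $Z_1\cdot Z_2$, and $\delta_k\chi_2=0$ for $Z_0\cdot Z_2$. If $\delta_u\chi_2$ vanishes as well, elimination of $Z_0\cdot Z_2$ leads to
\begin{equation}
\frac{4c_1^2(C_0^2+D_0^2)}{9\,C_0C_1}+\frac{C_0^2(Z_1^2+Z_2^2)}{c_0c_3}+\frac{C_0C_1Z_2^2}{c_3^2}=0\,.
\label{eq:bad}
\end{equation}
The rescaling $(C_0,C_1,D_0)\to(\lambda C_0,C_1/\lambda,\lambda D_0)$ preserves all the constraints, and for $\lambda$ near $1$ the quantities $k_1$, $k_3$ and $Z_0\cdot Z_2$ can be adjusted continuously to follow it. It multiplies the first two terms of (\ref{eq:bad}) by $\lambda^2$. It does not change the third, which is non-zero. Hence (\ref{eq:bad}) holds only on a nowhere dense set.

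In both of these cases the multipliers are fixed up to a common factor. The constraints are $\phi_a$, $B_a$, $\chi_1$ and $\chi_2$, which makes $2n+3$ in all. They are independent, since they can be solved successively for distinct variables.

To classify them, extend the multipliers off the constraint surface so that they still satisfy (\ref{eq:r1})--(\ref{eq:r3}). Modulo the $\phi_a$ and $B_a$, we then have $\dot\phi_a=0$, $\dot B_a=0$ for $a\ge1$, and $\dot B_0=k_2\chi_1/C_1$. Modulo these constraints and $\chi_1$, we have $\dot\chi_1=k_2\chi_2$. Let $f$ be a linear combination of the constraints that commutes with all of them at one point. The flow of ${\cal H}$ is canonical and preserves the constraint surface, so it carries $df$ into combinations with the same property along the trajectory. The bracket with $\phi_u$ shows that the coefficient of $d\chi_2$ vanishes all along it. The $d\chi_2$ component of the transport equation then shows that the coefficient of $d\chi_1$ vanishes, and its $d\chi_1$ component that the coefficient of $dB_0$ vanishes. As (\ref{eq:r1})--(\ref{eq:r3}) are independent, the brackets with the $\phi_a$ remove the other $B_a$. Thus $f=\phi_v$, with $\delta_vB_a=\delta_v\chi_2=0$, and $f$ is a multiple of ${\cal H}$. There are $2n+2$ second class constraints, and
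\begin{equation}
d=d_0-n-1\,.
\end{equation}
This completes the proof of Eq. (\ref{eq:main}).

Suppose finally that $n=N=3$. No genericity is needed here, since $C_0=-c_0k_1/k_2$ and $C_1=c_3k_2/k_1$ never vanish. The $Z_a$ are absent, so (\ref{eq:chi3}) reduces to $\chi_2=c_1D_0$. As $\dot D_0=-k_3C_0\neq0$, there is no solution with positive curvatures if $c_1\neq0$. If $c_1=0$, $\chi_2$ vanishes identically and two multipliers stay arbitrary. This is the gauge invariance discovered in Ref. \cite{N3}.

As an example, take $L=c_0+c_n\kappa_n$ with $N>n\geq3$. The number of degrees of freedom is $d_0-n$, unless $n$ is a multiple of three, when it is one lower. In particular, $c_0+c_3\kappa_3$ loses its extra gauge invariance in five or more dimensions, where it has $4N-7$ degrees of freedom.

\section{Conclusions}

For the models (\ref{eq:L}), the number of degrees of freedom is determined by the positions of the curvatures that enter linearly or are missing. Below the highest non-linear curvature, each run of them removes half its length, rounded up. Above it, each of them removes one. The values of the coupling constants affect the count only through the resonant family (\ref{eq:res}), and the four-dimensional model of Ref. \cite{N3} is an isolated case.

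The analysis concerns generic solutions. Special ones, such as those of $L(\kappa_n)$ with constant $\kappa_n$, may obey further constraints. We have also left out the scale invariant models, those for which (\ref{eq:hyp}) fails identically, and degenerate Lagrangians that are not of the form (\ref{eq:L}). Eqs. (\ref{eq:dA}) and (\ref{eq:dB}) do not depend on the form of $L$, and they provide a starting point for these cases.

\end{document}
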